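\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Growing configurations of Post's tag system]{Every string extends to an infinitely growing configuration of Post's tag system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurilenko found strings $a,b,c$ such that Post's tag system $\{N=3,\ P(0)=00,\ P(1)=1101\}$ takes $a^nbc^m$ to $a^{n+1}bc^{m+1}$. We prove that every binary string is a prefix of a configuration that joins the growing trajectory of $b$, and that at least $2^{0.86n}$ strings of each large length $n$ join it. We also construct exponentially many growing trajectories, no two of which ever meet. The main tool is a class of configurations on which the system can be run backwards indefinitely, with arbitrary boundary conditions.
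\end{abstract}

\maketitle

\section{Introduction}

One step of a tag system reads the first symbol $s$ of a string, appends a production $P(s)$, and deletes the first $N$ symbols. The system halts when fewer than $N$ symbols remain. Tag systems can simulate Turing machines \cite{CM}, even over a binary alphabet \cite{Ne}. We study Post's example \cite{Po}, in which $N=3$, $P(0)=00$ and $P(1)=1101$. Each of its trajectories halts, enters a loop, or grows without bound.

The loops were investigated by Watanabe \cite{Wa} and De Mol \cite{DM}, among others. Wolfram's large search \cite{Wo} found only halting and looping strings. Kurilenko \cite{Ku} then proved that unbounded growth occurs, by exhibiting one explicit family. Up to merging, that family consists of at most four trajectories. This leaves open how the growing configurations are distributed among all strings, and how many different growing trajectories there are.

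We address both questions. We use the standard description of configurations by compressed strings and phases, as in \cite{Wo,Ku}. Trees of predecessors were explored experimentally in \cite{Wo}. Our count of predecessors is analogous to that of Krasikov and Lagarias \cite{KL} for the Collatz map. The only computer-verified fact we use is Kurilenko's, stated in Lemma~\ref{kur}.

\section{Main statement}

Extend $P$ to strings symbol by symbol. Kurilenko's strings are
\[
a=P(A),\quad b=P(B),\quad c=P(C),\qquad A=001110,\quad C=(000111)^3,
\]
where $b$ is the string of length $2402$ printed in \cite{Ku}. His theorem says that $a^nbc^m$ evolves to $a^{n+1}bc^{m+1}$ for all $n,m\ge0$. We say that a string \emph{joins} $b$ if it evolves to $a^sbc^s$ for some $s$. Such a string grows without bound.

\begin{theorem}\label{main}
For Post's tag system the following hold.
\begin{enumerate}
\item[(i)] Every binary string is a prefix of a string that joins $b$. It is also a prefix of a string that halts, and of a string that enters a loop.
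\item[(ii)] For all sufficiently large $n$, at least $6^{n/3}>2^{0.86n}$ strings of length $n$ join $b$.
\end{enumerate}
\end{theorem}

Two thirds of the symbols of an initial string are never read, which accounts for a factor $4^{n/3}$ in (ii). The remaining factor comes from strings that differ in the symbols that are read. The next theorem counts trajectories instead of initial strings.

\begin{theorem}\label{many}
For every positive integer $K\equiv1\pmod{13}$ there are at least $2^{K-1}/(13K)$ strings of length $O(K)$ with pairwise disjoint trajectories, each of which has length asymptotic to $\sqrt{432K\tau/13}$ after $\tau$ steps. In particular, there are $2^{\Omega(n)}$ pairwise disjoint unbounded trajectories starting from strings of length at most $n$.
\end{theorem}

The proof of Theorem~\ref{main} also shows that a finite automaton cannot tell growth from halting.

\begin{corollary}\label{regular}
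Every regular language that contains all strings joining $b$ also contains a halting string.
\end{corollary}

\section{Proof of the main statement}

A \emph{state} is a pair $(W,x)$ consisting of a binary string $W$ and a \emph{phase} $x\in\{0,1,2\}$. It stands for $P(W)$ with its first $x$ symbols deleted. Phases are added modulo $3$. A sufficiently long string $w=w_0w_1w_2\cdots$ evolves in $\lceil|w|/3\rceil$ steps to the state
\begin{equation}\label{start}
(w_0w_3w_6\cdots,\ -|w|).
\end{equation}

The following table lists the symbols that are read in a block $P(s)$ entered at offset $x$, and the offset in the next block. Here $\varepsilon$ is the empty string.
\[
\begin{array}{c|ccc}
 & x=0 & x=1 & x=2\\ \hline
s=0 & (0,\,1) & (0,\,2) & (\varepsilon,\,0)\\
s=1 & (11,\,2) & (1,\,0) & (0,\,1)
\end{array}
\]
Let $T_x(W)$ be the output obtained by passing through $W$ with this table, starting in phase $x$. The exit phase is $x+d(W)$, where $d(W)$ is the number of zeros minus the number of ones, modulo $3$. As long as the system does not halt,
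\begin{equation}\label{rotate}
(UV,x)\quad\text{evolves to}\quad\bigl(V\,T_x(U),\ x+d(U)\bigr).
\end{equation}
The case $V=\varepsilon$ is called a \emph{round}.

We also need to follow a part of a state, whose phases are supplied by its surroundings. For a phase sequence $\xi=(\xi_1,\dots,\xi_k)$ put $W_0=W$ and $W_t=T_{\xi_t}(W_{t-1})$, and define
\[
T_\xi(W)=W_k,\qquad \xi\cdot W=\bigl(\xi_t+d(W_{t-1})\bigr)_{t=1}^k .
\]
Then
\begin{equation}\label{product}
T_\xi(UV)=T_\xi(U)\,T_{\xi\cdot U}(V),\qquad \xi\cdot(UV)=(\xi\cdot U)\cdot V .
\end{equation}
The map $\xi\mapsto\xi\cdot W$ is a bijection, since $W_{t-1}$ depends only on the phases before $\xi_t$. If $\xi\cdot W=(\xi_2,\dots,\xi_k,y)$, then $(W,\xi_1)$ evolves in $k$ rounds to $(T_\xi(W),y)$.

\begin{lemma}[Kurilenko]\label{kur}
Let $(R_i,x_i)$ be the state reached from $(B,0)$ after $i-1$ rounds. Put $A_1=A$ and $A_{i+1}=T_{x_i}(A_i)$. The sequences $(x_i)$ and $(A_i)$ have period $13$, and
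\[
(x_1,\dots,x_{13})=(0,1,0,2,1,0,1,0,1,2,0,0,1),\qquad R_{i+13}=A_iR_iA_{i+1}^3 .
\]
Every $A_i$ is a rotation of $000111$, with $A_{10}=A$ and $A_2^3=C$. None of $R_1,\dots,R_{13}$ has period $6$.
\end{lemma}

\begin{proof}
The phases and strings for $i\le14$ are listed in \cite[Appendix A]{Ku}. By \cite[Lemma 5]{Ku}, they satisfy $x_{14}=x_1$, $A_{14}=A_1$ and $R_{14}=ABC$. Since $d(A_i)=0$, the remaining identities follow by induction on $i$.
\end{proof}

By \eqref{rotate}, the state $(A^nBC^m,0)$ evolves to $(BA_2^{n+3m},0)$. Thus, up to merging, the trajectory of $a^nbc^m$ depends only on $n+3m$ modulo $4$, as mentioned in the introduction.

Our plan is to find phases that erase a given string, and then to build neighbours that supply these phases and are later absorbed into the periodic part $a^s$.

\begin{lemma}\label{erase}
For every string $U$ there is a phase sequence $\eta$ with $T_\eta(U)=\varepsilon$.
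\end{lemma}

\begin{proof}
Call the strings $T_\eta(W)$ the descendants of $W$, and let $\nu(W)$ be the number of ones in $W$. We first show that $\nu$ is unbounded on the descendants of $1$. The phases $(0,1,0,1,2)$ take $1$ to $Y=011101$. The phases $\pi=(1,2,1,2,0)$ give
\[
Y\to0011111\to01110111\to001111101\to0111011111\to EY,
\]
where $E=011100$. Also $T_\pi(E)=E$ and $\pi\cdot E=\pi$. Hence every $E^nY$ is a descendant of $1$.

As $x$ ranges over the three phases, each $1$ of a string $W$ is entered once in each phase, producing two ones, one, and none. Therefore
\[
\nu(T_0W)+\nu(T_1W)+\nu(T_2W)=3\nu(W).
\]
Choose a descendant $V$ of $U$ that minimizes $\nu$. By this identity, all descendants of $V$ have exactly $\nu(V)$ ones. If $V=V'1V''$, then the bijectivity of $\eta\mapsto\eta\cdot V'$ lets us impose any phases on the displayed $1$. This makes $\nu$ unbounded, a contradiction. So $V$ consists of zeros, and repeated application of $T_2$ erases it.
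\end{proof}

Put $e(1)=\varepsilon$ and $e(0)=e(2)=0$. Call a string \emph{$(x,y)$-sparse with tail $m$} if $m\ge12$ and the string has the form
\begin{equation}\label{sparse}
e(x)\,Y\,(00)^m\,e(y),\qquad Y\in\{00,\ 0010,\ 0110\}^* .
\end{equation}
The next lemma is the key step. Its point is that $x'$ and $y'$ are arbitrary, so that it can be iterated.

\begin{lemma}\label{back}
Let $S$ be $(x,y)$-sparse with tail $m$, and let $x',y'$ be any phases. There is an $(x',y')$-sparse string $S'$ with
\[
T_x(S')=S,\qquad x+d(S')=y .
\]
Its tail $m'$ satisfies $m'-11\ge\frac32(m-11)$, and it has at most one more run of ones than $S$.
\end{lemma}

\begin{proof}
We replace the pieces of \eqref{sparse} from left to right. Replace $e(x)$ by $\varepsilon$, $0$ or $00$ according as $x=1$, $0$ or $2$. This piece outputs $e(x)$ and leads from phase $x$ to phase $1$. Replace $e(y)$ by $\varepsilon$, $0$ or $00$ according as $y=1$, $2$ or $0$. This piece outputs $e(y)$ and leads from phase $1$ to phase $y$. Each of the other pieces has two preimages that lead from phase $1$ to phase $1$:
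\[
\begin{array}{c|c}
\text{piece}&\text{preimages}\\ \hline
00&000,\quad 01\\
0010&00010,\quad 0110\\
0110&0011,\quad 00100
\end{array}
\]
Any choice of these gives $T_x(S')=S$ and $x+d(S')=y$. We choose so that $S'$ is sparse.

Number positions from $1$, and call the last position of a run of ones a \emph{mark}. Use $000$ for every piece $00$. In each of the other two rows, one preimage has its mark at position $4$ and the other at position $3$. Working from left to right, we can therefore make every mark of $S'$ congruent to $|e(x')|+1$ modulo $2$.

We also want $|S'|\equiv|e(x')|+|e(y')|\pmod2$. If this fails, use $01$ instead of $000$ for either the second or the third piece of the tail $(00)^m$. This changes the parity of the length. The two possible new marks differ by $3$, so one of them has the required parity.

All the chosen preimages begin with $0$, so runs of ones have length at most $2$. The first mark is at least $3$, and consecutive marks differ by at least $3$. By parity, the first mark is at least $|e(x')|+3$, and consecutive marks differ by at least $4$. For each mark $p$, the positions $p-2,\dots,p+1$ therefore contain $0010$ or $0110$, and these windows are disjoint. After $e(x')$ and $e(y')$ are removed, the remaining stretches of zeros all have even length. So $S'$ has the form \eqref{sparse}. It ends with at least $3(m-3)$ zeros, so we can take $2m'\ge3m-11$.
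\end{proof}

\begin{lemma}\label{glue}
Let $\xi,\eta$ be any phase sequences of length $k\ge1$, and let $S$ be $(\xi_k,\eta_k)$-sparse. There is a $(0,0)$-sparse string $X$ with
\[
\xi\cdot X=\eta,\qquad T_\xi(X)=S .
\]
It has length at least $(3/2)^k$, and at most $k$ more runs of ones than $S$.
\end{lemma}

\begin{proof}
Put $\xi_0=\eta_0=0$. For $t=k,\dots,1$, apply Lemma~\ref{back} with $(x,y)=(\xi_t,\eta_t)$ and $(x',y')=(\xi_{t-1},\eta_{t-1})$.
\end{proof}

We now need one sparse string that Kurilenko's trajectory absorbs. Let
\begin{align*}
Z&=0^{32}\,11\,0^{46}\,11\,0^{66}\,11\,0^{30}\\
 &=0\,(00)^{15}\,0110\,(00)^{22}\,0110\,(00)^{32}\,0110\,(00)^{14}\,0 .
\end{align*}
It is $(0,0)$-sparse.

\begin{lemma}\label{absorb}
Let $k\equiv12\pmod{13}$ and $\xi=(x_1,\dots,x_k)$, so that $\xi_k=0$. If $\xi\cdot X=\xi$ and $T_\xi(X)=Z^h$, then the state $(XBC^{2h},0)$ joins $b$.
\end{lemma}

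\begin{proof}
Appendix~\ref{app} shows that the phases $x_{13},\dots,x_{22}$ take $Z$ to $A_{23}^2$, with $d=0$ at every stage. Hence, under the phases $x_1,x_2,\dots$, all images of $X$ have $d=0$, and the image after $t\ge k+10$ rounds is $A_{t+1}^{2h}$. The images of $C$ under $x_2,x_3,\dots$ also have $d=0$. So neither neighbour changes the phases received by $B$. After $13q\ge k+10$ rounds the state is $(A^{2h+q}BC^{2h+q},0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Extend the given string $u$ so that its length is a multiple of $3$, and put $U=u_0u_3u_6\cdots$. By \eqref{start}, it suffices to find states $(UV,y)$, with $V$ long, that have each of the three behaviours.

Take a sequence erasing $U$. Append at least one phase $0$ to it, so as to get a sequence $\eta$ of length $k\equiv12\pmod{13}$. Both $\eta$ and $\eta\cdot U$ end in $0$. Let $\xi=(x_1,\dots,x_k)$. Lemma~\ref{glue} gives $X_1,X_2$ with
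\[
\xi\cdot X_1=\eta,\qquad(\eta\cdot U)\cdot X_2=\xi,\qquad T_\xi(X_1)=T_{\eta\cdot U}(X_2)=Z .
\]
By \eqref{product}, Lemma~\ref{absorb} applies to $X_1UX_2$ with $h=2$. So $(X_1UX_2BC^4,0)$ joins $b$. By \eqref{rotate} its trajectory passes through $(UX_2BC^4T_0(X_1),\,d(X_1))$, which therefore also joins $b$.

For the other two behaviours, append a phase $1$ to a sequence erasing $U$. Call the result $\eta$ and its length $k$. Given a $(1,y)$-sparse string $S$, Lemma~\ref{glue} provides $X$ with
\[
(\eta\cdot U)\cdot X=(\eta_2,\dots,\eta_k,y),\qquad T_{\eta\cdot U}(X)=S .
\]
Then $(UX,\eta_1)$ evolves to $(S,y)$. For halting take $(S,y)=(0^{24},1)$. For a loop take $y=0$ and $S=0110(00)^{12}0$. Its rounds are
\begin{multline*}
(011\,0^{26},0)\to(0111\,0^{17},1)\to(00111\,0^{11},1)\to(01101\,0^8,2)\\
\to(11\,0^8,0)\to(11\,0^6,0)\to(11\,0^5,1)\to(111000,1),
\end{multline*}
and the last state is fixed by a round.
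\end{proof}

The strings given by Lemma~\ref{glue} consist almost entirely of zeros. To prove (ii), we exchange these zeros for many other strings with the same effect.

\begin{lemma}\label{counter}
The map $n\mapsto(0,\dots,0)\cdot0^n$ induces a bijection from $\mathbb Z/3^k\mathbb Z$ to the phase sequences of length $k$. Under it, the symbol $0$ acts by $n\mapsto n+1$.
\end{lemma}

\begin{proof}
The sequence assigned to $n$ is $(n_1,\dots,n_k)$ modulo $3$, where $n_1=n$ and $n_{t+1}=\lceil2n_t/3\rceil$. If $n\equiv n'\pmod3$, then $n_2-n_2'=2(n-n')/3$. By induction, two sequences agree exactly when $n\equiv n'\pmod{3^k}$.
\end{proof}

This numbering is a version of numeration in base $3/2$; compare \cite{AFS}.

\begin{lemma}\label{replace}
Let $o=(0,0,0)$. There are positive integers $L,G$ and a real number $\mu>3/2$ such that at least $\mu^L$ strings $Y$ of length $L$ satisfy
\[
o\cdot Y=o\cdot0^G=o,\qquad T_o(Y)=T_o(0^G).
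\]
\end{lemma}

\begin{proof}
Number the phase triples by $\mathbb Z/27\mathbb Z$ as in Lemma~\ref{counter}. Draw an edge $n\to n+1$ labelled $0$ at each vertex. Draw an edge $\xi\to\xi\cdot1$ labelled $1$ whenever $T_\xi(1)$ contains no ones. In phase $2$ the strings $1$ and $00$ have the same output and exit phase, so we get the edges $n\to n+2$ for $n\equiv2\pmod3$. There are five more edges labelled $1$:
\[
\begin{array}{c|ccccc}
\xi&(1,2,1)&(1,2,2)&(1,2,0)&(1,1,2)&(0,2,1)\\
\xi\cdot1&(0,1,2)&(0,1,0)&(0,1,1)&(0,0,1)&(2,0,1)\\
T_\xi(1)&0&\varepsilon&0&0&00\\
\text{edge}&7\to24&16\to6&25\to15&10\to9&21\to8
\end{array}
\]
Give the vertices $0,1,\dots,26$ the following weights, read row by row:
\[
\begin{array}{rrrrrrrrr}
38&58&88&53&80&120&72&108&106\\
64&96&80&48&73&110&66&100&85\\
51&77&116&112&63&95&57&86&64
\end{array}
\]
At each vertex the total weight of the successors is at least $3/2$ times the weight of the vertex. The inequality is strict at vertex $0$. The graph is strongly connected, so by the Perron--Frobenius theorem its spectral radius $\lambda$ exceeds $3/2$.

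Fix $\mu\in(3/2,\lambda)$. For some $n\ge8$ there are at least $(2n+1)\mu^n$ closed walks of length $n$ at $o$. Their labels are distinct strings $W$ with $o\cdot W=o$ and $T_o(W)=0^M$, where $M\le2n$. At least $\mu^n$ of them share the same $M$. We have $M\ge1$, because of two consecutive symbols at least one has nonempty output in a round. Take all concatenations of eight such strings. They have length $L=8n$ and image $0^{8M}=T_o(0^{27M})$, so we can put $G=27M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $k\equiv12\pmod{13}$ and $\xi=(x_1,\dots,x_k)$. Call $X$ a \emph{filler} if $\xi\cdot X=\xi$ and $T_\xi(X)=Z$. Lemma~\ref{glue} gives a filler $X$ that begins with $00$, has length at least $(3/2)^k$, and has at most $k+3$ runs of ones, each of length at most $2$.

Follow the triple of phases of the first three rounds along $X$. By Lemma~\ref{counter}, in any long run of zeros this triple equals $o$ after at most $26$ symbols. From that point cut the run into as many blocks $0^G$ as possible. Let $J$ be the total number of blocks. Only $O(k)$ symbols lie outside them, so $J$ grows exponentially with $k$.

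Replace the blocks independently by strings from Lemma~\ref{replace}. This changes neither the exit phases of the first three rounds nor the string after these rounds. We obtain at least $\mu^{LJ}$ fillers of a common length $\ell=LJ+O(k)$. Choose $\mu_1\in(3/2,\mu)$ and put $q=\ell+36$. Fix $k$ so large that $\mu^{LJ}\ge\mu_1^q$.

To adjust lengths, find a factor $000$ in the last run of $X$ that is entered in phase $1$ in the first round. Replacing it by $01$ gives a filler $X^-$ that is one symbol shorter. Now consider the strings
\[
W=X^{q-j}(X^-)^j\,Y_1\cdots Y_h\,BC^{2(q+h)},\qquad 0\le j<q,
\]
where the $Y_i$ are fillers of length $\ell$. By Lemma~\ref{absorb}, each $(W,0)$ joins $b$. Since $|C^2|=36$, the length of $W$ is $qh-j$ plus a constant. So every large integer $m$ is the length of at least $\kappa\mu_1^m$ such strings, where $\kappa>0$ is a constant.

By \eqref{start}, each $(W,0)$ comes from $4^m$ strings of length $3m$. Since $W$ begins with $00$, the first two steps on these strings each reduce the length by one. Each of these steps is at most four-to-one. Hence each of the lengths $3m$, $3m-1$, $3m-2$ has at least $\kappa(4\mu_1)^m/16$ strings that join $b$. As $4\mu_1>6$, this proves (ii).
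\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
Lemmas~\ref{glue} and~\ref{absorb}, with all unread symbols in \eqref{start} set to $0$, give strings that join $b$ and contain arbitrarily long runs of zeros. Pump inside such a run. For some $g\ge1$ and all $i\ge0$, the language then contains a string that evolves to $(U0^{gi}V,x)$, where $U,V,x$ do not depend on $i$.

Write $g=3^rg'$ with $3\nmid g'$. The inserted zeros affect no phase for $r$ rounds. After these rounds and one use of \eqref{rotate}, the state is $(0^{hi}W,z)$, where $h=2^rg'$ and $W,z$ do not depend on $i$. Let $\eta$, of length $k\ge1$, erase $W$. Let $\zeta$ be $z$ followed by the first $k-1$ entries of $\eta\cdot W$. Since $3\nmid h$, Lemma~\ref{counter} gives arbitrarily large $i$ with $\zeta\cdot0^{hi}=\eta$. For these $i$ only zeros remain after $k$ more rounds, so the system halts.
\end{proof}

For Theorem~\ref{many} we put copies of $B$ at successive stages side by side. Matching phases in this way is close to the building blocks of \cite[Section 4]{Ku}.

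\begin{proof}[Proof of Theorem~\ref{many}]
Write $\bar r$ for the residue of $r$ modulo $13$ in $\{1,\dots,13\}$. For $\delta\in\{0,1\}^K$ with $\delta_1=0$, put
\[
W_t^\delta=\prod_{j=1}^K A_{j+t}^{\delta_j}\,R_{\bar j+t}\qquad(t\ge0).
\]
The $j$th factor leads from phase $x_{j+t}$ to phase $x_{j+t+1}$. Also $x_{K+t+1}=x_{t+2}$. Hence one round takes $(W_t^\delta,x_{t+1})$ to $(W_{t+1}^\delta,x_{t+2})$, and the symbols read in that round form $W_{t+1}^\delta$. The initial string $P(W_0^\delta)$ has length $O(K)$.

By Lemma~\ref{kur}, $|W_t^\delta|=24Kt/13+O(K)$, and in every factor of $W_t^\delta$ the numbers of zeros and ones differ by $O(K)$. During round $t$ the configuration therefore has length $72Kt/13+O(K)$, and the number of steps made is $\tau\sim12Kt^2/13$. This gives the stated growth.

It remains to separate the trajectories. Extend $\delta$ with period $K$. For $r=tK+j$ with $1\le j\le K$, put $p_r=\lfloor(\bar j+t-1)/13\rfloor$, so that $p_{r+13K}=p_r+1$. By Lemma~\ref{kur}, the infinite sequence of symbols read is, apart from a finite beginning,
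\[
\prod_r A_r^{n_r}R_{\bar r},\qquad n_r=3p_{r-1}+p_r+\delta_r .
\]
A factor with period $6$ cannot contain a whole $R_{\bar r}$. So the sufficiently long maximal factors with period $6$ are exactly the extensions of the powers $A_r^{n_r}$. Their lengths are $6n_r+\gamma_{\bar r}$, for constants $\gamma_1,\dots,\gamma_{13}$.

Suppose that the trajectories for $\delta$ and $\delta'$ meet. Their sequences of symbols then have a common tail, so for some integer $h$
\[
6n_{r+h}+\gamma_{\overline{r+h}}=6n'_r+\gamma_{\bar r}\qquad\text{for all large }r .
\]
Thus $\delta$ and $h$ determine $\delta'$. Increasing $h$ by $13K$ would add $4$ to every $\delta'_r$. Since $\delta'_1=0$, each residue of $h$ modulo $13K$ gives at most one $\delta'$. So each of the $2^{K-1}$ trajectories meets at most $13K$ of them, itself included, and the theorem follows.
\end{proof}

\section{Notion of erasing graphs}

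The graph in Lemma~\ref{replace} can be defined on phase sequences of any length $k$. It has all edges labelled $0$, and an edge $\xi\to\xi\cdot1$ whenever $T_\xi(1)$ has no ones. Call it the \emph{erasing graph} of depth $k$, and let $\lambda_k\le2$ be its spectral radius. The proof of Theorem~\ref{main}(ii), with $2^k$ and $3^k$ in place of $8$ and $27$, shows that for every $\mu\in(1,\lambda_k)$ and all large $n$, at least $(4\mu)^{n/3}$ strings of length $n$ join $b$. We used $k=3$ so that the bound can be checked by hand.

\begin{conjecture}
$\lambda_k\to2$ as $k\to\infty$.
\end{conjecture}

This would give the optimal exponent, with $2^{n-o(n)}$ growing strings of length $n$. We have not proved it. Our results also leave open whether halting for Post's system is decidable, and whether any trajectory grows faster than a constant times $\sqrt\tau$.

\appendix
\section{Evolution of $Z$}\label{app}

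The table lists $Z_{13}=Z$ and $Z_{i+1}=T_{x_i}(Z_i)$. The last column gives the phases in which the runs of ones are entered. Each row can be checked from
\[
T_x(0^n)=0^{\,n-\lfloor(n+x)/3\rfloor},
\]
together with the outputs in phases $0,1,2$: these are $11,1,0$ for the run $1$; they are $110,111,01$ for the run $11$; and they are $1101,1110,0111$ for the run $111$. Every row has $d(Z_i)=0$.
\[
\begin{array}{c|c|l|l}
i&x_i&Z_i&\text{phases}\\ \hline
13&1&0^{32}\,11\,0^{46}\,11\,0^{66}\,11\,0^{30}&0,2,0\\
14&0&0^{21}\,11\,0^{33}\,1\,0^{44}\,11\,0^{21}&0,1,2\\
15&1&0^{14}\,11\,0^{23}\,1\,0^{31}\,1\,0^{14}&0,0,0\\
16&0&0^{9}\,11\,0^{16}\,11\,0^{20}\,11\,0^{9}&0,2,2\\
17&2&0^{6}\,11\,0^{13}\,1\,0^{15}\,1\,0^{6}&2,1,0\\
18&1&0^{5}\,1\,0^{9}\,1\,0^{10}\,11\,0^{4}&0,2,2\\
19&0&0^{3}\,11\,0^{15}\,1\,0^{3}&0,1\\
20&1&0^{2}\,11\,0^{11}\,1\,0^{2}&0,0\\
21&0&0\,11\,0^{8}\,11\,0&1,1\\
22&1&0\,111\,0^{5}\,111&2,1\\
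23&2&(001110)^2=A_{23}^2&
\end{array}
\]

\begin{thebibliography}{9}
\bibitem{AFS} S. Akiyama, C. Frougny and J. Sakarovitch, \emph{Powers of rationals modulo 1 and rational base number systems}, Israel J. Math. 168 (2008), 53--91.
\bibitem{CM} J. Cocke and M. Minsky, \emph{Universality of tag systems with $P=2$}, J. ACM 11 (1964), 15--20.
\bibitem{DM} L. De Mol, \emph{On the complex behavior of simple tag systems: an experimental approach}, Theoret. Comput. Sci. 412 (2011), 97--112.
\bibitem{KL} I. Krasikov and J. C. Lagarias, \emph{Bounds for the $3x+1$ problem using difference inequalities}, Acta Arith. 109 (2003), 237--258.
\bibitem{Ku} N. V. Kurilenko, \emph{Infinitely growing configurations in Emil Post's tag system problem}, Complex Systems 31 (2022), 279--286. Numbering follows arXiv:2105.07529.
\bibitem{Ne} T. Neary, \emph{Undecidability in binary tag systems and the Post correspondence problem for four pairs of words}, arXiv:1312.6700.
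\bibitem{Po} E. L. Post, \emph{Formal reductions of the general combinatorial decision problem}, Amer. J. Math. 65 (1943), 197--215.
\bibitem{Wa} S. Watanabe, \emph{Periodicity of Post's normal process of tag}, in: Mathematical Theory of Automata, Polytechnic Press, 1963, 83--99.
\bibitem{Wo} S. Wolfram, \emph{After 100 years, can we finally crack Post's problem of tag? A story of computational irreducibility, and more}, arXiv:2103.06931.
\end{thebibliography}

\end{document}
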